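\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.35in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{thmannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
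\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Hermitian $K$-theory of locally compact modules]{On the Hermitian $K$-theory of locally compact modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally compact modules over an order with involution carry a duality, due to
Pontryagin. Their algebraic $K$-theory is known, but the existing computations
do not respect this duality. We compute their Grothendieck--Witt theory and
$L$-theory in all degrees, for arbitrary orders and without inverting $2$. The
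answer is the cofiber of the map from integral forms to real forms. As a
consequence, Thomason's homotopy limit problem has a positive solution for
locally compact modules over number rings, with no completion needed.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the theory of quadratic and symmetric forms on
locally compact abelian (LCA) groups, with values in the circle $\T=\R/\Z$. Fix
an order $\fA$ in a finite-dimensional semisimple $\mathbb{Q}$-algebra $A$, and
write $\LCA_{\fA}$ for the exact category of second countable locally compact
$\fA$-modules. Building on Hoffmann--Spitzweck \cite{HoSp}, Clausen
\cite[Theorem 3.4]{Cla} found a fiber sequence
\begin{equation}
K(\Z)\longrightarrow K(\R)\longrightarrow K(\LCA_{\Z}). \label{eq_Clausen}
\end{equation}
Braunling extended it to number rings \cite{Bra1} and regular orders
\cite{Bra2}. Braunling--Henrard--van Roosmalen \cite{BHR} treat all orders, with
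finitely generated modules in the first term. For Gorenstein orders, a
subcategory $\LCA_{\fA}^{\ast}$ gives a version with projective modules
\cite{Bra3}.

If $\fA$ has an involution, these are exact categories with duality. Braunling
points this out in \cite[\S 2]{Bra1}, and remarks that he knows of no study of
LCA groups from this angle. Individual forms have been studied for a long time.
Weil \cite{Wei} attached an index to every nondegenerate quadratic character,
Liu--Zhu \cite{LZ} extended this index to dimension two, and
Prasad--Shapiro--Vemuri \cite{PSV} investigated symplectic self-dualities. The
problem which remains is to compute the Hermitian $K$-theory of the category as
a whole.

The arguments of \cite{Bra1,Bra2,BHR,Bra3} cannot simply be repeated. They begin
by dividing out the compact or the compactly generated modules, and neither
class is stable under duality. Moreover, placing the discrete topology on a
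lattice does not commute with duality, since the dual of $\Z$ is $\T$. We get
around this by regarding a unimodular lattice $X$ as a \emph{Lagrangian} in the
locally compact group $X_{\R}$. We use the Poincar\'e $\infty$-categories of
Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle
\cite{I,II,III,IV}.

\begin{thmannounce}
Let $\fA$ be any order with involution. Equip $\LCA_{\fA}$ with Pontryagin
duality, and the finitely generated $\fA$-modules with the duality
$\RHom_{\Z}(-,\Z)$. For quadratic and for symmetric forms, of either sign and
with any shift, there are fiber sequences
\begin{align*}
\GW(\mathsf{Mod}_{\fA,fg})&\longrightarrow\GW(A_{\R})\longrightarrow\GW(\LCA_{\fA}),\\
L(\mathsf{Mod}_{\fA,fg})&\longrightarrow L(A_{\R})\longrightarrow L(\LCA_{\fA}).
\end{align*}
The same holds for every Verdier-localizing invariant of Poincar\'e
$\infty$-categories.
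\end{thmannounce}

This is part of Theorem \ref{thm_Main}, which also covers the Poincar\'e
structures derived from classical forms. Taking $K$-theory as the invariant
gives back Sequence \ref{eq_Clausen}. In surgery theory one wants projective
modules in the first term, and we obtain this as well.

\begin{thmannounce}
Let $\fA$ be a Gorenstein order with involution, for example $\Z[G]$ for a
finite group $G$. For the same types of forms, every Karoubi-localizing
invariant $F$ has a fiber sequence
\[
F(\fA)\longrightarrow F(A_{\R})\longrightarrow F(\LCA_{\fA}^{\ast}).
\]
\end{thmannounce}

See Theorem \ref{thm_Gorenstein}. For $\fA=\Z$ all $L$-groups can be written
down.

\begin{thmannounce}
For $n\equiv0,1,2,3\pmod 4$ respectively,
\[
L_{n}^{q}(\LCA_{\Z})=\Z/8,\ 0,\ 0,\ \Z/2\qquad\text{and}\qquad
L_{n}^{s}(\LCA_{\Z})=0,\ 0,\ \Z/2,\ 0.
\]
\end{thmannounce}

This is Corollary \ref{cor_LGroups}. The group $\Z/8$ is the home of the Weil
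index (Corollary \ref{cor_Weil}); this part of the degree zero picture is
essentially due to Weil and Wall. Finally, Thomason's homotopy limit problem
asks whether Grothendieck--Witt theory is the homotopy fixed point spectrum of
the duality on $K$-theory. For a number ring this is true after $2$-completion
\cite{III}, and the completion is needed as soon as there is a real place. For
locally compact modules that defect disappears.

\begin{thmannounce}
For the ring of integers $\mathcal{O}$ of any number field, the map
\[
\GW^{s}(\LCA_{\mathcal{O}})\longrightarrow K(\LCA_{\mathcal{O}})^{hC_{2}}
\]
is an equivalence.
\end{thmannounce}

See Theorem \ref{thm_HomotopyLimit}. Three ingredients of our proofs come from
earlier work. The Eilenberg swindle on discrete modules is used in
\cite{Cla,Bra1}. Presentations of an object as an extension of a compact
injective by a discrete projective are the PI-presentations of \cite{Bra3}.
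Metabolic categories and the isotropic decomposition theorem are from
\cite{I,II}. The new step is to make the presentations themselves into a
Poincar\'e $\infty$-category.

\section{Conventions}

Modules are right modules, and the involution $a\mapsto\bar{a}$ is used to turn
left modules into right modules. All LCA groups are second countable. The
symbols $K^{b}$ and $D^{b}$ denote the stable $\infty$-categories of bounded
complexes up to homotopy and up to quasi-isomorphism, and $\hom$ is the mapping
spectrum. Invariants of an exact category are those of $D^{b}$, and invariants
of a ring are those of $\Perf$. Subcategories are full. ``Generate'' refers to
finite limits and colimits, without retracts.

A Poincar\'e $\infty$-category $(\cZ,\cQ)$ has a duality $(-)^{\vee}$, and the
bilinear part of $\cQ$ is $B(X,Y)=\hom(X,Y^{\vee})$. We need the following
facts.

\begin{enumerate}
\item[(P1)] \cite[\S 1.1]{II} Let $\cZ_{0}\subseteq\cZ$ be stable and closed
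under duality and retracts. Then $\cZ/\cZ_{0}$ is Poincar\'e for
\[
\overline{\cQ}(X)=\colim_{X^{\prime}\rightarrow X}\cQ(X^{\prime}),
\]
a filtered colimit over the maps with cofiber in $\cZ_{0}$. The sequence
$\cZ_{0}\rightarrow\cZ\rightarrow\cZ/\cZ_{0}$ is called
\emph{Poincar\'e--Verdier}.

\item[(P2)] \cite[\S 2.3]{I} The arrows $Y\rightarrow G$ of $\cZ$ form a
Poincar\'e $\infty$-category $\Met(\cZ)$ with structure
$\fib(\cQ(G)\rightarrow\cQ(Y))$. The dual of $Y\rightarrow G$ is
$(G/Y)^{\vee}\rightarrow G^{\vee}$. The functor sending an arrow to its target
is Poincar\'e.

\item[(P3)] \cite[\S 2.2, \S 7.2]{I} For stable $\cX$ there is a Poincar\'e
structure $\Hyp(\cX)$ on $\cX\times\cX^{op}$. An exact functor
$i:\cX\rightarrow\cZ$ extends naturally to a Poincar\'e functor
$\Hyp(\cX)\rightarrow\cZ$. Under $\Hyp(\cX)\simeq\Hyp(\cX^{op})$, the functors
$i$ and $i(-)^{\vee}$ have the same extension. The construction $\Hyp$ preserves
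finite products and takes Verdier sequences to Poincar\'e--Verdier sequences.
\end{enumerate}

A functor $F$ from Poincar\'e $\infty$-categories to a stable $\infty$-category
is \emph{Verdier-localizing} if it takes Poincar\'e--Verdier sequences to fiber
sequences. The spectra $K$, $\GW$ and $L$ are examples \cite[\S 4]{II}. It is
\emph{Karoubi-localizing} if it also inverts inclusions of subcategories which
are dense up to retracts; see \cite{IV} for the corresponding versions of $\GW$
and $L$.

\begin{enumerate}
\item[(P4)] (Isotropic decomposition, \cite[\S 3.2]{II}) Let $\cL\subseteq\cZ$
be a stable subcategory on which $\cQ$ vanishes. Suppose every $Z\in\cZ$ sits in
a fiber sequence $L_{1}\rightarrow Z\rightarrow L_{2}^{\vee}$ with
$L_{1},L_{2}\in\cL$. Then $F(\Hyp(\cL))\rightarrow F(\cZ)$ is an equivalence for
every Verdier-localizing $F$. By (P3), so is
$F(\Hyp(\cL^{\vee}))\rightarrow F(\cZ)$.
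\end{enumerate}

\section{Lattice presentations}

This section contains the formal part of the argument. We start with a standard
observation.

\begin{lemma}
\label{lem_SOD}Let $\cX,\cY$ be stable subcategories which generate $\cZ$, with
$\hom(\cX,\cY)=0$.

\begin{enumerate}
\item Every $Z\in\cZ$ sits in a functorial fiber sequence
$X\rightarrow Z\rightarrow Y$ with $X\in\cX$ and $Y\in\cY$. If $\cX$ and $\cY$
are idempotent complete, so is $\cZ$.

\item The functor $\cX\rightarrow\cZ/\cY$ is an equivalence. In the situation of
(P1), with $\cZ_{0}=\cY$, we have $\overline{\cQ}(X)=\cQ(X)$ for $X\in\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality, a map between objects admitting such sequences extends
essentially uniquely to the sequences. Hence these objects form a stable
subcategory, which is all of $\cZ$, and the sequences pass to retracts in the
idempotent completion. This gives (1). For $X\in\cX$, the identity is initial
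among the maps $X^{\prime}\rightarrow X$ with cofiber in $\cY$. So the colimits
computing $\overline{\cQ}(X)$ and $\hom_{\cZ/\cY}(X,-)$ reduce to their terms at
$X$. Together with (1), this gives (2).
\end{proof}

\begin{definition}
\label{def_Datum}Let $(\cC,\cQ)$ be Poincar\'e. A \emph{lattice datum} consists
of stable subcategories $\cA\subseteq\cD$ and $\cV$ of $\cC$, with $\cA$ and
$\cV$ idempotent complete, subject to the following conditions. Write $\cE$ for
the subcategory generated by $\cA$ and $\cV$.

\begin{enumerate}
\item[(L1)] $\cV^{\vee}=\cV$ and $\hom(\cV,\cD)=0$.

\item[(L2)] Every $X\in\cA$ sits in a fiber sequence
$X\rightarrow X_{\R}\rightarrow X_{\T}$ with $X_{\R}\in\cV$ and
$X_{\T}\in\cA^{\vee}$.

\item[(L3)] $\cD$, $\cD^{\vee}$ and $\cV$ generate $\cC$.

\item[(L4)] $\cD$ has an exact endofunctor $S$ with
$S\simeq\operatorname{id}\oplus S$.

\item[(L5)] The structure $\overline{\cQ}$ on $\cC/\cE$ vanishes on all objects
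of $\cD^{\vee}$.
\end{enumerate}
\end{definition}

Condition (L5) makes sense: $\cE$ is closed under duality by (L2), and it is
idempotent complete by (L1) and Lemma \ref{lem_SOD}. The dual of (L1) says
\begin{equation}
\hom(\cD^{\vee},\cV)=0. \label{eq_Orth}
\end{equation}
Thus $\hom(X_{\R},V)\simeq\hom(X,V)$ for $V\in\cV$, so that $X\mapsto X_{\R}$ is
an exact functor $\cA\rightarrow\cV$.

\begin{definition}
Let $\cP\subseteq\Met(\cE)$ consist of the arrows $Y\rightarrow G$ with
$Y\in\cA$ and $G/Y\in\cA^{\vee}$. We call them \emph{lattice presentations}. Let
$\cP_{0}\subseteq\cP$ consist of those with $G\in\cV$.
\end{definition}

Both subcategories are stable and, by (P2), closed under duality. Hence they are
Poincar\'e.

\begin{lemma}
\label{lem_P0}The functor $(Y\rightarrow G)\mapsto Y$ is an equivalence
$\cP_{0}\simeq\cA$. In particular,
\begin{equation}
\cQ_{\Z}(X):=\fib\bigl(\cQ(X_{\R})\longrightarrow\cQ(X)\bigr) \label{eq_QZ}
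\end{equation}
is a Poincar\'e structure on $\cA$, and $X\mapsto X_{\R}$ is a Poincar\'e
functor $(\cA,\cQ_{\Z})\rightarrow(\cV,\cQ)$.
\end{lemma}

\begin{proof}
The functor is essentially surjective by (L2). The mapping spectrum from
$Y\rightarrow G$ to $Y^{\prime}\rightarrow G^{\prime}$ is
\[
\hom(Y,Y^{\prime})\times_{\hom(Y,G^{\prime})}\hom(G,G^{\prime}).
\]
In $\cP_{0}$ we have $\hom(G/Y,G^{\prime})=0$ by Equation \ref{eq_Orth}, so this
is $\hom(Y,Y^{\prime})$. The other claims now restate (P2).
\end{proof}

\begin{proposition}
\label{prop_Formal}For every lattice datum and every Verdier-localizing $F$
there is a fiber sequence, natural in $F$,
\[
F(\cA,\cQ_{\Z})\longrightarrow F(\cV,\cQ)\longrightarrow F(\cC,\cQ).
\]
Its maps are induced by $X\mapsto X_{\R}$ and by the inclusion.
\end{proposition}

\begin{proof}
Consider the two commutative squares of Poincar\'e functors
\begin{equation}
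\vcenter{\xymatrix{
\cP_{0}\ar[r]\ar[d] & \cV\ar[d] & & \Hyp(\cA)\ar[r]\ar[d] & \cE\ar[d]\\
\cP\ar[r] & \cE & & \Hyp(\cD)\ar[r] & \cC.
}} \label{eq_Squares}
\end{equation}
The horizontal maps come from (P2) on the left and from (P3) on the right. All
vertical maps are inclusions of idempotent complete subcategories, so (P1)
applies to them.

(Step 1) We show that $F$ makes the left square cocartesian. Let
$\mathcal{I}\subseteq\cP$ consist of the arrows $0\rightarrow I$ with
$I\in\cA^{\vee}$. Equation \ref{eq_Orth} gives $\hom(\mathcal{I},\cP_{0})=0$.
Every lattice presentation sits in a fiber sequence
\begin{equation}
(Y\overset{1}{\rightarrow}Y)\longrightarrow(Y\rightarrow G)\longrightarrow
(0\rightarrow G/Y). \label{eq_Filt}
\end{equation}
Use this first for $G=Y_{\R}$ and then in general. It shows that $\mathcal{I}$
and $\cP_{0}$ generate $\cP$. The Poincar\'e structure has value $\cQ(I)$ on
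$0\rightarrow I$, so Lemma \ref{lem_SOD} identifies $\cP/\cP_{0}$ with
$(\cA^{\vee},\cQ)$. Likewise, $\cA^{\vee}$ and $\cV$ generate $\cE$ by (L2), and
$\hom(\cA^{\vee},\cV)=0$. The same lemma identifies $\cE/\cV$ with
$(\cA^{\vee},\cQ)$. Under these identifications $\cP/\cP_{0}\rightarrow\cE/\cV$
is the identity, which proves the claim.

(Step 2) The Poincar\'e structure of $\cP$ vanishes on the identity arrows
$Y\rightarrow Y$. These form a copy of $\cA$, whose dual is $\mathcal{I}$. By
Sequence \ref{eq_Filt} and (P4), we get an equivalence
$F(\Hyp(\cA))\rightarrow F(\cP)$. Its composite with $F(\cP)\rightarrow F(\cE)$
is induced by the top arrow of the right square.

(Step 3) We show that $F$ makes the right square cocartesian. By Lemma
\ref{lem_SOD}, any $E\in\cE$ sits in a fiber sequence
$V\rightarrow E\rightarrow X$ with $V\in\cV$ and $X\in\cA$. By (L1), every map
from $E$ to an object of $\cD$ factors through $X$. Verdier's criterion
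therefore shows that
\[
\cD/\cA\longrightarrow\cC/\cE
\]
is fully faithful. Let $\cL$ be the dual of its image. By (L5), $\overline{\cQ}$
vanishes on $\cL$. Hence so does its bilinear part, that is,
$\hom(\cL,\cL^{\vee})=0$. By (L3), $\cL$ and $\cL^{\vee}$ generate $\cC/\cE$.
Lemma \ref{lem_SOD} supplies the fiber sequences required in (P4). Thus
$F(\Hyp(\cD/\cA))\rightarrow F(\cC/\cE)$ is an equivalence, and this is the map
on vertical cofibers.

(Step 4) The functor $F\circ\Hyp$ preserves finite products, so it takes direct
sums of exact functors to sums of maps. Hence (L4) forces $F(\Hyp(\cD))=0$. By
Step 2 we may paste the images of the two squares under $F$. The result is a
cocartesian square with corners $F(\cP_{0})$, $F(\cV)$, $0$ and $F(\cC)$.
Conclude by Lemma \ref{lem_P0}.
\end{proof}

\section{Construction of the lattice data}

Let $\fA\subset A$ be an order with involution. The category $\LCA_{\fA}$ is
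quasi-abelian, with closed embeddings as admissible monics and open surjections
as admissible epics. It has the exact duality $X^{\vee}=\Hom(X,\T)$, where
$(\chi a)(x)=\chi(x\bar{a})$. A \emph{vector module} is a finitely generated
$A_{\R}$-module with its real topology. We use two structural facts
\cite[Lemma 6.5, Proposition 8.1]{Bra2}: vector modules are projective and
injective, and every $X$ sits in an exact sequence
\begin{equation}
V\oplus C\hookrightarrow X\twoheadrightarrow D \label{eq_Structure}
\end{equation}
with $V$ a vector module, $C$ compact and $D$ discrete.

We treat two exact categories $\sE$ at once. Each comes with subcategories
$\sE_{f}\subseteq\sE_{d}$ of discrete modules and a subcategory $\sE_{cg}$ of
compactly generated modules.

\smallskip
\noindent\textit{Case I.} The order is arbitrary and $\sE=\LCA_{\fA}$. The
subcategories $\sE_{f}$, $\sE_{d}$ and $\sE_{cg}$ consist of all finitely
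generated discrete modules, all countable discrete modules, and all compactly
generated modules.

\smallskip
\noindent\textit{Case II.} The order is Gorenstein, so that $\Hom_{\Z}(P,\Z)$ is
projective for every finitely generated projective module $P$. Let $\sE_{f}$
consist of these modules $P$, and $\sE_{d}$ of their countable direct sums.
Following \cite{Bra3}, let $\mathsf{PLCA}_{\fA}\subseteq\LCA_{\fA}$ consist of
the modules admitting a PI-presentation, that is, an exact sequence
$P\hookrightarrow X\twoheadrightarrow I$ with $P,I^{\vee}\in\sE_{d}$. Let
$\sE=\LCA_{\fA}^{\ast}$ be its idempotent completion. It is closed under duality
and contains all vector modules \cite[Proposition 4.3, Corollary 5.11]{Bra3}.
Let $\sE_{cg}$ be the idempotent completion of the category of compactly
generated objects of $\mathsf{PLCA}_{\fA}$.

\smallskip
An extension-closed subcategory $\sE_{0}\subseteq\sE$ is \emph{left special} if,
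for every admissible epic $Y\twoheadrightarrow Z$ with $Z\in\sE_{0}$, some
admissible epic $W\twoheadrightarrow Z$ of $\sE_{0}$ factors through $Y$. The
next lemma is a bounded form of \cite[\S 12]{Kel}.

\begin{lemma}
\label{lem_Keller}Let $\sE_{0}\subseteq\sE$ be left special and
$X\in K^{b}(\sE_{0})$. For every quasi-isomorphism $Y\rightarrow X$ in
$K^{b}(\sE)$, some quasi-isomorphism $X^{\prime}\rightarrow X$ in
$K^{b}(\sE_{0})$ factors through $Y$. In particular,
$D^{b}(\sE_{0})\rightarrow D^{b}(\sE)$ is fully faithful.
\end{lemma}

\begin{proof}
Let $N$ be the cone. It suffices to factor $X\rightarrow N$ through a bounded
acyclic complex $N^{\prime}$ over $\sE_{0}$, and to take the fiber of
$X\rightarrow N^{\prime}$. Use homological indices, and start with
$Z_{i}^{\prime}=0$ for $i\ll0$. Suppose $X_{i+1}\rightarrow Z_{i}(N)$ has been
factored through $Z_{i}^{\prime}\in\sE_{0}$, by a map vanishing on $dX_{i+2}$.
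Pull back $N_{i+1}\twoheadrightarrow Z_{i}(N)$ to $Z_{i}^{\prime}$. Left
specialness gives $W\twoheadrightarrow Z_{i}^{\prime}$ in $\sE_{0}$ with a
compatible map $W\rightarrow N_{i+1}$. Put
$N_{i+1}^{\prime}=W\oplus X_{i+1}$, and let $Z_{i+1}^{\prime}$ be the kernel of
its map to $Z_{i}^{\prime}$. This kernel lies in $\sE_{0}$ and receives the map
$(0,d)$ from $X_{i+2}$, so the induction continues. Once $i$ is beyond the
supports of $X$ and $N$, finish with $N_{i+1}^{\prime}=Z_{i}^{\prime}$.
\end{proof}

\begin{lemma}
\label{lem_CG}In both cases $\sE_{cg}\subseteq\sE$ is left special.
\end{lemma}

\begin{proof}
In Case I, an open surjection $Y\twoheadrightarrow Z$ maps some compact
neighbourhood of $0$ onto a set containing a given compact generating set of
$Z$. Let $W$ be the open submodule generated by this neighbourhood. It is
compactly generated, because $\fA$ is finitely generated over $\Z$. So is the
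kernel of $W\twoheadrightarrow Z$, as a closed subgroup
\cite[Theorem 2.6]{Mos}.

In Case II, the statement before idempotent completion is part of
\cite[Proposition 4.13]{Bra3}. To reduce to it, add complementary summands to
the kernel and to $Z$, and use that $\mathsf{PLCA}_{\fA}$ is closed under
extensions \cite[Corollary 3.3]{Bra3}.
\end{proof}

Now put
\[
\cA:=D^{b}(\sE_{f}),\qquad\cD:=D^{b}(\sE_{d}),\qquad\cV:=\Perf(A_{\R}).
\]
All three embed fully faithfully into $D^{b}(\sE)$. For $\cV$, and in Case II,
this holds because the modules involved are projective in $\sE$. In Case I,
covers by free modules show that $\sE_{f}$ and $\sE_{d}$ are left special. The
categories $\cA$ and $\cV$ are idempotent complete.

Let $\cC\subseteq D^{b}(\sE)$ be generated by $\cD$, $\cD^{\vee}$ and $\cV$. In
Case I we have $\cC=D^{b}(\sE)$ by Sequence \ref{eq_Structure}. In Case II,
$\cC$ contains $\mathsf{PLCA}_{\fA}$, so it is dense in $D^{b}(\sE)$ up to
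retracts.

\begin{lemma}
\label{lem_L14}Conditions (L1)--(L4) hold.
\end{lemma}

\begin{proof}
Duals of vector modules are vector modules. They are projective and connected,
which gives (L1). Every object of $\cA$ is represented by a bounded complex of
modules $X\in\sE_{f}$ which are free over $\Z$. For these we have the functorial
exact sequence
\[
X\hookrightarrow X\otimes\R\twoheadrightarrow X\otimes\T=\Hom_{\Z}(X,\Z)^{\vee}.
\]
The module $\Hom_{\Z}(X,\Z)$ lies in $\sE_{f}$; in Case II this is the
Gorenstein condition. This proves (L2). Condition (L3) holds by definition. For
(L4), take $S(X)=\bigoplus_{\mathbb{N}}X$.
\end{proof}

Condition (L5) is where the topology enters. Let $C=D^{\vee}$ with
$D\in\sE_{d}$. Write $D$ as the union of a chain
$0=D_{0}\subseteq D_{1}\subseteq\cdots$ in $\sE_{f}$, using partial direct sums
in Case II. We call the compact submodules
\[
C_{j}:=(D/D_{j})^{\vee}\subseteq C
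\]
a sequence of \emph{tails} of $C$. Note that $C/C_{j}=D_{j}^{\vee}$ lies in
$\cE$.

\begin{lemma}
\label{lem_Tails}For every sequence of tails and every $N$ in $\cD$ or in $\cE$,
we have $\colim_{j}\hom(C_{j},N)=0$.
\end{lemma}

\begin{proof}
The claim is stable under shifts and cofibers in $N$, and it holds for $N\in\cV$
by Equation \ref{eq_Orth}. So let $N\in\sE_{d}$. A map $C_{j}\rightarrow N[n]$
dualizes to a map $N^{\vee}[-n]\rightarrow D/D_{j}$. By Lemmas \ref{lem_Keller}
and \ref{lem_CG}, the latter is represented by a chain map
$X\rightarrow D/D_{j}$ with $X\in K^{b}(\sE_{cg})$. The image of a compactly
generated group in a discrete group is finitely generated. Hence the composite
to $D/D_{k}$ is zero for large $k$. Dually, the given map vanishes on $C_{k}$.
\end{proof}

\section{Forms}

\subsection{Definitions}

Fix a sign $\varepsilon=\pm1$, and multiply the double dual isomorphism by
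$\varepsilon$. The duality of $\sE$ induces one on $D^{b}(\sE)$, and hence a
$C_{2}$-action on $B(X,X)=\hom(X,X^{\vee})$.

\begin{definition}
A Poincar\'e structure $\cQ$ on $D^{b}(\sE)$, whose duality is a shift of
Pontryagin duality, is called \emph{continuous} if $\colim_{j}\cQ(C_{j})=0$ for
every sequence of tails.
\end{definition}

Continuity is preserved by shifting $\cQ$. The \emph{quadratic} and
\emph{symmetric} structures are
\[
\cQ^{q}(X)=B(X,X)_{hC_{2}}\qquad\text{and}\qquad\cQ^{s}(X)=B(X,X)^{hC_{2}}.
\]

In Case I we also consider classical forms. Let $Q(X)$ be the group of
continuous $\varepsilon$-symmetric biadditive maps $b:X\times X\rightarrow\T$
with $b(xa,y)=b(x,y\bar{a})$. For $\fA=\Z$ we allow two more choices of $Q(X)$.
One is the group of alternating forms. The other is the group of \emph{quadratic
characters}, that is, of continuous maps $q:X\rightarrow\T$ such that
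$q(nx)=n^{2}q(x)$ for $n\in\Z$ and $q(x+y)-q(x)-q(y)$ is biadditive.

Each such $Q$ is a reduced functor of degree two with cross effect
$\Hom(X,Y^{\vee})$. It therefore extends uniquely to a quadratic functor
$\cQ_{\oplus}$ on $K^{b}(\sE)$, see \cite{BGMN} and \cite[\S 4.2]{I}. The
bilinear part of $\cQ_{\oplus}$ is $\hom_{K^{b}}(X,Y^{\vee})$, so it is
Poincar\'e. Dividing out the acyclic complexes as in (P1) gives a Poincar\'e
structure on $D^{b}(\sE)$. We call it \emph{derived classical}.

\subsection{Computations}

\begin{proposition}
\label{prop_L5}If $\cQ$ is continuous, then $(\cA,\cD,\cV)$ is a lattice datum
in $(\cC,\cQ)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_L14} only (L5) is left. Let $C=D^{\vee}$ with $D\in\sE_{d}$,
and choose tails. A homotopy class of $\overline{\cQ}(C)$ comes from
$\cQ(C^{\prime})$, for some $C^{\prime}\rightarrow C$ with cofiber $E\in\cE$. By
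Lemma \ref{lem_Tails}, the composite $C_{j}\rightarrow C\rightarrow E$ is null
for large $j$. So $C_{j}\rightarrow C$ lifts to $C^{\prime}$, and our class
comes from $\cQ(C_{j})$. By continuity it vanishes. Thus $\overline{\cQ}(C)=0$.

The same argument, with $\hom(-,N)$ in place of $\cQ$, shows that
$\hom_{\cC/\cE}(C,N)=0$ for $N\in\cD$. Hence the bilinear part of
$\overline{\cQ}$ vanishes on $\cD^{\vee}$, and $\overline{\cQ}$ is exact there.
It vanishes on the generators $C$, so it vanishes on $\cD^{\vee}$.
\end{proof}

\begin{proposition}
\label{prop_Continuous}The quadratic, the symmetric and the derived classical
structures are continuous.
\end{proposition}

\begin{proof}
(Step 1) Lemma \ref{lem_Tails} gives $\colim_{j}B(C_{j},C_{j})=0$. Homotopy
orbits commute with this colimit. So do homotopy fixed points, since the spectra
$B(C_{j},C_{j})$ have no homotopy in positive degrees. This settles $\cQ^{q}$
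and $\cQ^{s}$.

(Step 2) Let $X$ be a compactly generated module. Call a compact submodule
$H\subseteq X$ \emph{good} if $X/H$ has no small subgroups. Then $X/H$ is a
compactly generated Lie group, and Sequence \ref{eq_Structure} shows
$X/H\in\cE$. Every neighbourhood of $0$ contains a good submodule, namely the
annihilator of a sufficiently large compactly generated open submodule of
$X^{\vee}$.

A continuous biadditive map to $\T$ vanishes on a product of sufficiently small
subgroups, since $\T$ has no small subgroups. A quadratic character is then
additive on small subgroups, so it vanishes on them for the same reason.

Now let $X\in K^{b}(\sE_{cg})$, and consider the subcomplexes $H\subseteq X$
with good terms. They form a cofiltered system. Their terms can be made
arbitrarily small: starting at the right end, replace $H_{i}$ by
$H_{i}\cap d^{-1}H_{i-1}$, which is again good. The spectrum $\cQ_{\oplus}(H)$
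is built functorially, by finite limits and colimits, from the groups
$Q(H_{i})$ and $\Hom(H_{i},H_{k}^{\vee})$. Hence
$\colim_{H}\cQ_{\oplus}(H)=0$.

(Step 3) Let $\cQ$ be derived classical. By Lemmas \ref{lem_Keller} and
\ref{lem_CG}, a homotopy class of $\cQ(C_{j})$ comes from $\cQ_{\oplus}(X)$, for
a quasi-isomorphism $X\rightarrow C_{j}$ with $X\in K^{b}(\sE_{cg})$. By Step 2
it vanishes on a subcomplex $H$ with $X/H\in\cE$. By Lemma \ref{lem_Tails}, the
map $C_{k}\rightarrow C_{j}\simeq X$ factors through $H$ in $D^{b}(\sE)$ for
large $k$. So the class vanishes on $C_{k}$.
\end{proof}

It remains to recognize the structure $\cQ_{\Z}$ of Equation \ref{eq_QZ}.

\begin{proposition}
\label{prop_Identify}\leavevmode
\begin{enumerate}
\item If $\cQ$ is quadratic (resp.\ symmetric), then $\cQ_{\Z}$ is the quadratic
(resp.\ symmetric) structure of the duality $\RHom_{\Z}(-,\Z)$, with the same
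sign and shift.

\item Let $\fA=\Z$, and let $\cQ$ be derived from symmetric forms, alternating
forms or quadratic characters. Then $\cQ_{\Z}$ is derived from $\Z$-valued
symmetric, alternating or quadratic forms, respectively.
\end{enumerate}
In each case $\cQ|_{\cV}$ is the analogous structure for $\R$-valued forms, and
the Poincar\'e functor $X\mapsto X_{\R}$ is extension of scalars.
\end{proposition}

\begin{proof}
(1) We may assume that there is no shift. A continuous biadditive $\T$-valued
map on real vector spaces lifts uniquely to an $\R$-bilinear one. Hence, for
$X,Y\in\cA$, projective resolutions give
\[
B(X_{\R},Y_{\R})\simeq\RHom_{\Z}(X\otimes_{\fA}^{L}Y,\R),\qquad
B(X,Y)\simeq\RHom_{\Z}(X\otimes_{\fA}^{L}Y,\T).
\]
These identifications are compatible with exchanging $X$ and $Y$, and the
restriction map is induced by $\R\rightarrow\T$. Its fiber is
$\RHom_{\Z}(X\otimes_{\fA}^{L}Y,\Z)$. Now put $X=Y$ and take homotopy orbits or
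homotopy fixed points.

(2) For $X=\Z^{n}$, both $X$ and $X_{\R}$ are projective in $\LCA_{\Z}$. Thus
$\cQ_{\Z}(X)$ is the fiber of $Q(X_{\R})\rightarrow Q(X)$. In terms of the
coefficients of a form, this map is a finite power of $\R\rightarrow\T$. So it
is surjective, and its kernel consists of the $\Z$-valued forms. A quadratic
functor on $\Perf(\Z)$ is determined by its restriction to the modules $\Z^{n}$
\cite[\S 4.2]{I}.
\end{proof}

\section{Main theorems}

We can now put the pieces together. Throughout, $\fA$ is an order with
involution in a finite-dimensional semisimple $\mathbb{Q}$-algebra $A$.

\begin{theorem}
\label{thm_Main}Let $\cQ$ be a continuous Poincar\'e structure on
$D^{b}(\LCA_{\fA})$, for instance any shift of a quadratic, symmetric or derived
classical one. For every Verdier-localizing $F$ there is a fiber sequence,
natural in $F$,
\[
F(\mathsf{Mod}_{\fA,fg},\cQ_{\Z})\longrightarrow F(A_{\R},\cQ)\longrightarrow
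F(\LCA_{\fA},\cQ).
\]
The first map is induced by $-\otimes\R$, and the second by the inclusion of the
vector modules.
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop_Formal}, \ref{prop_L5} and \ref{prop_Continuous} in
Case I.
\end{proof}

\begin{theorem}
\label{thm_Gorenstein}Let $\fA$ be Gorenstein. Let $\cQ$ be a continuous
Poincar\'e structure on $D^{b}(\LCA_{\fA}^{\ast})$, for instance any shift of a
quadratic or symmetric one. For every Karoubi-localizing $F$ there is a fiber
sequence, natural in $F$,
\[
F(\fA,\cQ_{\Z})\longrightarrow F(A_{\R},\cQ)\longrightarrow
F(\LCA_{\fA}^{\ast},\cQ).
\]
If $F$ is only Verdier-localizing, the same holds with the dense subcategory
$\cC\subseteq D^{b}(\LCA_{\fA}^{\ast})$ in the last term.
\end{theorem}

\begin{proof}
The same three propositions, applied in Case II, give the statement about $\cC$.
A Karoubi-localizing functor inverts $\cC\rightarrow D^{b}(\LCA_{\fA}^{\ast})$.
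\end{proof}

Together with Proposition \ref{prop_Identify}, these are the first two theorems
of the introduction.

\begin{remark}
For $\fA=\Z[G]$ with $\bar{g}=g^{-1}$, the duality $\Hom_{\Z}(-,\Z)$ on
projective modules is the usual duality $\Hom_{\Z[G]}(-,\Z[G])$. So the groups
$L_{n}^{q}(\cC)$ are the relative groups of the multisignature map
$L_{n}^{p}(\Z[G])\rightarrow L_{n}^{p}(\R[G])$ on projective Wall groups.
\end{remark}

\begin{corollary}
\label{cor_LGroups}Let $\varepsilon=1$. For $n\equiv0,1,2,3\pmod 4$, the group
$L_{n}^{q}(\LCA_{\Z})$ is $\Z/8$, $0$, $0$, $\Z/2$, and the group
$L_{n}^{s}(\LCA_{\Z})$ is $0$, $0$, $\Z/2$, $0$.
\end{corollary}

\begin{proof}
In these degrees the $4$-periodic $L$-groups are
\[
L_{n}^{q}(\Z)=\Z,\,0,\,\Z/2,\,0,\qquad L_{n}^{s}(\Z)=\Z,\,\Z/2,\,0,\,0,\qquad
L_{n}(\R)=\Z,\,0,\,0,\,0,
\]
see \cite[\S 2]{III}. The generators of $L_{0}^{q}(\Z)$ and $L_{0}^{s}(\Z)$ have
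signatures $8$ and $1$. Use the long exact sequence of Theorem \ref{thm_Main}.
\end{proof}

A quadratic character $q$ on $G$ is \emph{nondegenerate} if its polarization
identifies $G$ with $G^{\vee}$. It then defines a Poincar\'e object for the
derived classical structure. Write $\gamma(q)$ for the Weil index of
$e^{2\pi iq}$.

\begin{corollary}
\label{cor_Weil}Let $\cQ$ be derived from quadratic characters. Then
$L_{0}(\LCA_{\Z},\cQ)$ is cyclic of order $8$, generated by $(\R,x^{2}/2)$. A
nondegenerate $(G,q)$ represents $k$ times this generator exactly when
$\gamma(q)=e^{2\pi ik/8}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop_Identify}, $\cQ_{\Z}$ is the genuine quadratic
structure of \cite{III}. Its $L$-groups agree with $L_{n}^{q}(\Z)$ for $n\leq1$
\cite[\S 1]{III}. The first claim follows as in Corollary \ref{cor_LGroups}.

The class in $L_{0}$ and the Weil index are both compatible with orthogonal
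sums. Both are trivial if $q$ vanishes on a closed subgroup which is its own
annihilator; for $\gamma$ this is \cite[Th\'eor\`eme 5]{Wei}. If $q$ vanishes on
a closed subgroup $H$, apply this to $H^{\perp}$ inside
$(G,q)\oplus(H^{\perp}/H,-q)$. It follows that neither invariant changes when
$G$ is replaced by $H^{\perp}/H$.

First take for $H$ a small compact subgroup such that $G/H$ has no small
subgroups. Then $H^{\perp}\cong(G/H)^{\vee}$ is compactly generated \cite{Mos},
so we are reduced to a compactly generated Lie group. Next take for $H$ its
maximal torus, which carries no nonzero quadratic character. What remains is
self-dual and contains no torus, so it is the orthogonal sum of a vector group
and a finite group. By \cite[Theorem 6]{Wal}, the finite part is
$\Lambda^{\perp}/\Lambda$ for an even lattice $\Lambda\subset\Lambda_{\R}$, so
it may be replaced by $\Lambda_{\R}$. On vector groups both invariants are given
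by the signature modulo $8$.
\end{proof}

\begin{theorem}
\label{thm_HomotopyLimit}Let $\mathcal{O}$ be the ring of integers of a number
field, with the trivial involution. For the symmetric structure, with any sign
and shift, the maps
\[
L^{s}(\LCA_{\mathcal{O}})\longrightarrow K(\LCA_{\mathcal{O}})^{tC_{2}}
\qquad\text{and}\qquad
\GW^{s}(\LCA_{\mathcal{O}})\longrightarrow K(\LCA_{\mathcal{O}})^{hC_{2}}
\]
are equivalences.
\end{theorem}

\begin{proof}
For every Poincar\'e $\infty$-category one has
$\GW\simeq L\times_{K^{tC_{2}}}K^{hC_{2}}$ \cite[\S 4]{II}. So the two maps have
the same fiber, and it is enough to treat the first.

(Step 1) For symmetric structures, $L\rightarrow K^{tC_{2}}$ is a $2$-adic
equivalence for $\mathcal{O}$, with coefficients in any line bundle and with any
sign and shift \cite[\S 3.1]{III}. This applies to $\cQ_{\Z}$, whose line bundle
is the inverse different. The same is true for $\R$ and $\mathbb{C}$, see
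\cite{BKSO} and \cite[\S 3.1]{III}. Both $L$ and $K^{tC_{2}}$ are
Verdier-localizing. By the naturality in Theorem \ref{thm_Main}, our map is a
$2$-adic equivalence.

(Step 2) We check that both sides are already $2$-complete. For the target this
holds because $K(\LCA_{\mathcal{O}})$ is bounded below \cite[Lemma I.2.9]{NS}.
Let $k$ be the number field. By Theorem \ref{thm_Main}, the source is the
cofiber of the composite
\[
L(\mathcal{O},\cQ_{\Z})\longrightarrow L^{s}(k)\longrightarrow L^{s}(k\otimes\R).
\]
By localization and d\'evissage \cite[\S 2]{III}, the homotopy groups of the
cofiber of the first map are sums of symmetric Witt groups of finite fields.
These are killed by $4$. On homotopy groups, the second map is either a map
between zero groups or the map $W(k)\rightarrow W(k\otimes\R)$. By the
Hasse--Minkowski classification of forms, the kernel and cokernel of the latter
are killed by a fixed power of $2$. Hence a fixed power of $2$ kills all
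homotopy groups of $L^{s}(\LCA_{\mathcal{O}})$, and this spectrum is
$2$-complete.
\end{proof}

\begin{thebibliography}{BGMN}

\bibitem[BGMN]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus,
\emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BKS{\O}]{BKSO} A.~J.~Berrick, M.~Karoubi, M.~Schlichting and
P.~A.~{\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the
Quillen--Lichtenbaum conjecture in Hermitian $K$-theory}, Adv. Math.
\textbf{278} (2015).

\bibitem[Bra1]{Bra1} O.~Braunling, \emph{$K$-theory of locally compact modules
over rings of integers}, arXiv:1710.10819.

\bibitem[Bra2]{Bra2} O.~Braunling, \emph{On the relative $K$-group in the ETNC},
New York J. Math. \textbf{25} (2019), 1112--1177. Statement numbers as quoted in
\cite{Bra3}.

\bibitem[Bra3]{Bra3} O.~Braunling, \emph{On the relative $K$-group in the ETNC,
Part III}, New York J. Math. \textbf{26} (2020), 656--687. Statement numbers
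refer to the arXiv version.

\bibitem[BHR]{BHR} O.~Braunling, R.~Henrard and A.-C.~van Roosmalen,
\emph{$K$-theory of locally compact modules over orders}, Israel J. Math.
\textbf{246} (2021).

\bibitem[CDH1]{I} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land,
K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian $K$-theory for
stable $\infty$-categories I: Foundations}, arXiv:2009.07223.

\bibitem[CDH2]{II} \bysame, \emph{Hermitian $K$-theory for stable
$\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CDH3]{III} \bysame, \emph{Hermitian $K$-theory for stable
$\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem[CDH4]{IV} \bysame, \emph{Hermitian $K$-theory for stable
$\infty$-categories IV: Karoubi--Grothendieck--Witt theory}, arXiv:2611.13248.

\bibitem[Cla]{Cla} D.~Clausen, \emph{A $K$-theoretic approach to Artin maps},
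arXiv:1703.07842.

\bibitem[HS]{HoSp} N.~Hoffmann and M.~Spitzweck, \emph{Homological algebra with
locally compact abelian groups}, Adv. Math. \textbf{212} (2007).

\bibitem[Kel]{Kel} B.~Keller, \emph{Derived categories and their uses}, Handbook
of algebra, Vol.~1, North-Holland, 1996.

\bibitem[LZ]{LZ} D.~Liu and Y.~Zhu, \emph{LCA(2), Weil index, and product
formula}, arXiv:1708.09205.

\bibitem[Mos]{Mos} M.~Moskowitz, \emph{Homological algebra in locally compact
abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic
homology}, Acta Math. \textbf{221} (2018).

\bibitem[PSV]{PSV} A.~Prasad, I.~Shapiro and M.~K.~Vemuri, \emph{Locally compact
abelian groups with symplectic self-duality}, arXiv:0906.4397.

\bibitem[Wal]{Wal} C.~T.~C.~Wall, \emph{Quadratic forms on finite groups, and
related topics}, Topology \textbf{2} (1963).

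\bibitem[Wei]{Wei} A.~Weil, \emph{Sur certains groupes d'op\'erateurs
unitaires}, Acta Math. \textbf{111} (1964).

\end{thebibliography}

\end{document}
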